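\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Constructing non-hypersurface limits\\ of surfaces of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horikawa showed that quintic surfaces can specialise to canonical models which do not embed in $\PP^3$. We use a series of $6$-dimensional key varieties to construct such limits in every degree $ka^2+1$ with $a\ge2$ and $ka^2+2$ with $a\ge3$, where $k\geq1$. These degrees include at least five sevenths of all primes. In particular, they include $11$, $19$, $47$ and infinitely many other primes congruent to $3$ modulo $4$.
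\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $d\ge5$, the surfaces of degree $d$ in $\PP^3$ with at worst Du Val singularities form an irreducible open subset $U_d$ of Gieseker's moduli space of canonical models \cite{Gie}. This paper concerns the question of whether $U_d$ is also closed, and hence a connected component.

\subsection{Motivation}

\paragraph{Mori's question.}
Mori \cite{Mor} observed that hypersurfaces of composite degree specialise to cyclic covers of hypersurfaces of lower degree. He asked whether, in dimension $\ge3$, a smooth limit of hypersurfaces of \emph{prime} degree is again a hypersurface. This holds in degrees $2$ and $3$, and Ottem \& Schreieder \cite{OS} proved it for quintics and for septic 3-folds. For surfaces, simultaneous resolution of a node gives a trivial counterexample in every degree, so the meaningful question is the one about canonical models stated above.

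\paragraph{Quintics.}
Horikawa \cite{Hor} proved that $U_5$ is not closed. On his limit surfaces, the canonical system has a base point and defines a map of degree $2$ to a quadric cone. Griffin \cite{Gri} and Reid found equations for this degeneration; see \cite[\S7]{OS}.

\paragraph{Similar constructions.}
DeVleming \& Stapleton \cite{DS} construct non-planar smooth limits of plane curves whose degree is a Markov number greater than $2$. DeVleming, Li \& Torres \cite{DLT} construct limits of hypersurfaces with canonical singularities in degrees divisible by the product of a Markov triple, as well as smooth limits of $(3,7)$ complete intersection surfaces which are not complete intersections. For surfaces, $5$ is the only prime degree for which we have found an example in the literature. Odd Markov numbers are congruent to $1$ modulo $4$, and we know of no earlier example, for curves or for surfaces, of prime degree congruent to $3$ modulo $4$.

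\subsection{Main results}

\begin{thm}\label{thm!main}
Let $d=ka^2+e$, where $k\ge1$, $e\in\{1,2\}$ and $a>e$. There is a flat projective family $\sX\to\Delta$ over a smooth pointed curve $0\in\Delta$, and a relatively ample line bundle $H$ on $\sX$, with the following properties.
\begin{enumerate}
\item For $t\neq0$, the fibre $X_t$ is a smooth surface of degree $d$ in $\PP^3$ and $H|_{X_t}=\sO(1)$.
\item $X_0$ is an irreducible surface with at worst Du Val singularities, and $K_{X_0}=(d-4)H$.
\item There are four linearly independent sections of $H|_{X_0}$ with exactly one common zero. They define a rational map of degree $ka$ onto a surface of degree $a$ in $\PP^3$.
\item $X_0$ is not isomorphic to any surface in $\PP^3$.
\end{enumerate}
\end{thm}

After a finite base change, the minimal resolution of $X_0$ is the central fibre of a smooth proper family of algebraic spaces with the same general fibres \cite{Art}. So it is a smooth limit of surfaces of degree $d$ whose canonical model is not a hypersurface.

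\begin{cor}\label{cor!primes}
Let $p\ge5$ be a prime such that $p-1$ or $p-2$ is not squarefree. Then $U_p$ is not closed in the moduli space of canonical models. These primes have lower density at least $\frac57$ among all primes, and at least $\frac37$ among the primes congruent to $3$ modulo $4$.
\end{cor}

Horikawa's surfaces are the case $(a,k,e)=(2,1,1)$. The primes congruent to $3$ modulo $4$ all require $a\ge3$, and the first few are $11,19,47,83,127$. We do not obtain a full classification: the construction says nothing about the remaining primes $7,23,31,43,\ldots$, and it does not answer Mori's question in dimension $\ge3$.

\subsection{Outline of the paper}

As in Mori's examples, we begin by degenerating $\PP^3$ to the cone in $\PP(1^4,a)$ over a surface $V(Q)$ of degree $a$. If $a\nmid d$ then any limit of surfaces of degree $d$ passes through the vertex, where $\sO(1)$ is not invertible. We take $Q=\ell^a-DG$ and choose the surfaces so that their total space has $a$ branches at the vertex of the index one cover. These branches are permuted freely by $\mu_a$, so normalising removes the orbifold point. What is left in its place is a point of multiplicity $e=\deg D$, which is at worst Du Val for $e\le2$.

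In \S\ref{sec!key} we carry out the normalisation once, treating all the coefficients as independent variables. In \S\ref{sec!pullback} we pull back the resulting key variety. We control the singularities by the method of Coughlan \& Ducat \cite{CD}: cover most of the key variety by simple affine pieces, and check that the pullback avoids the remaining `deep locus'. In \S\ref{sec!proof} we prove the main results.

\subsection{Conventions and terminology}
We work over $\CC$ and use the following standard facts; see \cite[Ch.~4--5]{KM}.
\begin{itemize}
\item The canonical surface singularities are the Du Val singularities.
\item A normal toric variety has rational singularities, and rational Gorenstein singularities are canonical.
\item (Bertini.) Suppose that $Y$ is equidimensional with Gorenstein canonical singularities, and that $Y\to\Lambda$ is a morphism to an affine space. Then a general fibre is either empty, or has pure dimension $\dim Y-\dim\Lambda$ and Gorenstein canonical singularities. This follows from generic smoothness on a resolution of $Y$, together with adjunction.
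\end{itemize}

\section{The key variety}\label{sec!key}

Throughout this section we fix an integer $a\ge2$.

\subsection{The equations}

Let $t,\ell,D,G,u,v$ be independent variables, and set $Q=\ell^a-DG$ and
\begin{equation}\label{eq!f}
f=v^aD+\sum_{i=1}^a\binom ai(v\ell)^{a-i}u^iG^{i-1},\qquad\text{so that}\qquad Gf=(v\ell+uG)^a-v^aQ.
\end{equation}

\begin{defn}
Let $y=Q/t^a$ and $F=f/t^a$, and let
\[ A=\CC[t,y,\ell,D,G,u,v,F]\subset\CC[t^{\pm1},\ell,D,G,u,v]. \]
The \emph{key variety} is $W=\Spec\bar A$, where $\bar A$ is the integral closure of $A$ in its field of fractions~$K$.
\end{defn}

The eight generators of $A$ define a finite morphism from the 6-fold $W$ to $\Aa^8$. Since $A[1/t]=\CC[t^{\pm1},\ell,D,G,u,v]$ is already normal, over $t\ne0$ this morphism is an isomorphism onto $V(Q-t^ay,\,f-t^aF)$.

Consider the following elements of $K$:
\[ z=\frac{v\ell+uG}{t},\qquad s=\frac{vD+u\ell^{a-1}}{t},\qquad w=\frac{uz^{a-1}-tF}{v}. \]
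We have six relations:
\begin{align}
DG&=\ell^a-t^ay, \label{eq!1}\\
tz&=v\ell+uG, \label{eq!2}\\
FG&=z^a-v^ay, \label{eq!3}\\
ts&=vD+u\ell^{a-1}, \label{eq!4}\\
tF&=uz^{a-1}-vw, \label{eq!5}\\
\ell F&=uv^{a-1}y-zw. \label{eq!6}
\end{align}
Four of these are definitions, and \eqref{eq!3} is the second identity in \eqref{eq!f} divided by $t^a$. For \eqref{eq!6} we compute
\[ vzw=uz^a-tzF=u(FG+v^ay)-(v\ell+uG)F=v(uv^{a-1}y-\ell F). \]

\subsection{Two norm identities}

Let $N$ denote the norm from $K[\theta]/(\theta^a-y)$ to $K$. Then \eqref{eq!1} and \eqref{eq!3} read $N(\ell-t\theta)=DG$ and $N(z-v\theta)=FG$. Write
\[ h_1=\sum_{i+j=a-2}\ell^i(t\theta)^j,\qquad h_2=\sum_{i+j=a-2}z^i(v\theta)^j. \]

\begin{lem}\label{lem!norm}
We have
\begin{equation}\label{eq!norm}
N(s+u\theta h_1)=D^{a-1}F\qquad\text{and}\qquad N(w+u\theta h_2)=(-1)^aF^{a-1}D.
\end{equation}
Moreover $z,s,w\in\bar A$.
\end{lem}

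\begin{proof}
By \eqref{eq!2}, \eqref{eq!1} and \eqref{eq!4} we have $tDz=v\ell D+u\ell^a-ut^ay=t(\ell s-ut^{a-1}y)$. Using this together with \eqref{eq!4}--\eqref{eq!6} gives
\begin{align*}
(\ell-t\theta)(s+u\theta h_1)&=(\ell s-ut^{a-1}y)+(u\ell^{a-1}-ts)\theta=D(z-v\theta),\\
(z-v\theta)(w+u\theta h_2)&=(zw-uv^{a-1}y)+(uz^{a-1}-vw)\theta=-F(\ell-t\theta).
\end{align*}
Taking norms and cancelling $DG$, respectively $FG$, proves \eqref{eq!norm}.

The element $z$ is integral over $A$ by \eqref{eq!3}. The first norm in \eqref{eq!norm} is a monic polynomial in $s$ with coefficients in $\CC[t,y,\ell,u]$. The second is a monic polynomial in $w$ with coefficients in $\CC[y,u,v,z]$. Hence $s$ and $w$ are also integral over $A$.
\end{proof}

\subsection{Affine pieces and the deep locus}

\begin{prop}\label{prop!charts}
We have the following equalities, and in each line the six listed generators are algebraically independent:
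\begin{align*}
\bar A[1/G]&=\CC[t,y,\ell,v,z,G^{\pm1}],\\
\bar A[1/v]&=\CC[t,G,u,F,z,v^{\pm1}],\\
\bar A[1/D]&=\CC[t,y,\ell,u,s,D^{\pm1}],\\
\bar A[1/F]&=\CC[y,u,v,z,w,F^{\pm1}].
\end{align*}
\end{prop}

\begin{proof}
Let $g$ be one of $G,v,D,F$, and let $B$ be the corresponding ring on the right. Then $B\subset\bar A[1/g]$ by Lemma~\ref{lem!norm}. We also have $A[1/g]\subset B$, since the missing generators of $A$ can be recovered as follows.
\begin{itemize}
\item If $g=G$, solve \eqref{eq!1}, \eqref{eq!2} and \eqref{eq!3} for $D$, $u$ and $F$.
\item If $g=v$, solve \eqref{eq!2}, \eqref{eq!3} and $f=t^aF$ for $\ell$, $y$ and $D$.
\item If $g=D$, solve \eqref{eq!1}, \eqref{eq!4} and the first norm identity for $G$, $v$ and $F$.
\item If $g=F$, solve \eqref{eq!5}, \eqref{eq!6}, \eqref{eq!3} and the second norm identity for $t$, $\ell$, $G$ and $D$.
\end{itemize}
So $B$ has field of fractions $K$, which has transcendence degree $6$, and its six generators are independent. In particular $B$ is normal, and therefore $B=\bar A[1/g]$.
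\end{proof}

We write $W^\circ$ for the union of these four smooth pieces. Its complement $V(G,v,D,F)\subset W$ is the \emph{deep locus}.

\subsection{Singular locus}

\begin{cor}\label{cor!W0}
The fibre $W_0^\circ=W^\circ\cap V(t)$ has pure dimension $5$ and Gorenstein canonical singularities.
\end{cor}

\begin{proof}
On the first three pieces $t$ is a coordinate, so $W_0^\circ$ is smooth there. On the last piece, \eqref{eq!5} shows that $W_0^\circ$ is the product of $\Aa^1_y\times\CC^*_F$ with the hypersurface $vw=uz^{a-1}$ in $\Aa^4$. This irreducible binomial hypersurface is smooth in codimension one, so it is a normal Gorenstein toric variety.
\end{proof}

\section{Pullbacks from the key variety}\label{sec!pullback}

\subsection{The family}

Let $d=ka^2+e$ be as in Theorem~\ref{thm!main}. The following weights make $Q$ and $f$ homogeneous, so they define a grading on $A$, and hence on $\bar A$:
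\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
t&y&\ell&D&G&u&v&F&z\\\hline
0&a&1&e&a-e&(k-1)a+e+1&ka&d&ka+1\\\hline
\end{array}
\]
All the weights except that of $t$ are positive. Choose general forms $\ell(x)$, $D(x)$, $G(x)$, $u(x)$, $v_0(x)$, $F(x)$ in $x=(x_0,\dots,x_3)$ of the corresponding degrees, where $\deg v_0=ka$. Define $\phi\colon\Aa^6_{t,x,y}\to\Aa^8$ by
\[ \phi(t,x,y)=\big(t,\ y,\ \ell(x),\ D(x),\ G(x),\ u(x),\ y^k+v_0(x),\ F(x)\big). \]
We use the same letter for a function on $W$ and for its pullback. In particular, $v=y^k+v_0$ from now on.

Let $\Spec R=\Aa^6\times_{\Aa^8}W$. Then $R$ is a graded ring which is finite over $\CC[t,x,y]$. We set
\[ \sX=\Proj R,\qquad H=\sO_{\sX}(1),\qquad \widehat\sX=\Spec R\setminus V(x,y). \]
Thus $\sX$ is finite over $\PP(1^4,a)\times\Aa^1_t$, and so projective over $\Aa^1_t$. We write $X_t$ and $\widehat X_t$ for the fibres of $\sX$ and of its punctured cone $\widehat\sX$.

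Over $t\ne0$ we can eliminate $y=t^{-a}Q$, and $X_t$ is the surface of degree $d$
\begin{equation}\label{eq!Xt}
f\big(\ell,D,G,u,\ t^{-ka}Q^k+v_0\big)=t^aF\qquad\text{in }\PP^3.
\end{equation}
Since $F$ is general, $X_1$ is smooth. Hence there is a Zariski open neighbourhood $0\in\Delta\subset\Aa^1$ such that $X_t$ is smooth for $t\in\Delta\setminus\{0\}$. From now on we work over $\Delta$.

\subsection{The central fibre away from the vertex}

\begin{lem}\label{lem!deep}
The image of $\widehat X_0$ in $W$ avoids the deep locus.
\end{lem}

\begin{proof}
If $t=G=v=D=F=0$ then $\ell=0$ by \eqref{eq!1}. The four general forms $\ell,D,G,F$ have no common zero in $\PP^3$, so $x=0$. Then $y^k=v=0$, so the point does not lie in $\widehat\sX$.
\end{proof}

\begin{lem}\label{lem!bertini}
The open subset $\widehat X_0\cap(x\ne0)$ has pure dimension $3$ and Gorenstein canonical singularities.
\end{lem}

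\begin{proof}
Let $\Lambda$ be the vector space of all choices of the six forms, and let $T=(\Aa^4_x\setminus\{0\})\times\Aa^1_y$. The maps $\phi|_{t=0}$ combine to give a morphism $\Lambda\times T\to\Aa^7=V(t)\subset\Aa^8$. At a fixed point $x\neq0$, the values of the six forms are independent linear functions on $\Lambda$. Hence this morphism is smooth, of relative dimension $\dim\Lambda-2$.

It follows that $Y=(\Lambda\times T)\times_{\Aa^7}W_0^\circ$ is smooth over $W_0^\circ$. By Corollary~\ref{cor!W0}, $Y$ has pure dimension $\dim\Lambda+3$ and Gorenstein canonical singularities. By Lemma~\ref{lem!deep}, $\widehat X_0\cap(x\ne0)$ is a general fibre of $Y\to\Lambda$, so we conclude by Bertini.
\end{proof}

\subsection{The central fibre over the vertex}

\begin{lem}\label{lem!vertex}
The sheaf $H$ is invertible, and $\widehat\sX\to\sX$ is a principal $\CC^*$-bundle. The locus $V(x)\subset\sX$ is a single point $P\in X_0$. It is a smooth point of $X_0$ if $e=1$, and an ordinary double point if $e=2$.
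\end{lem}

\begin{proof}
At a point of $\widehat\sX$ with $x=0$ we have $y\ne0$, and so $t=0$ by \eqref{eq!1}. We also have $v=y^k\neq0$, and $z^a=y^{ka+1}\ne0$ by \eqref{eq!3}. Thus at every point of $\widehat\sX$, one of the degree $1$ functions $x_0,\dots,x_3,z/y^k$ is a unit. This proves the first claim.

By the case $g=v$ in the proof of Proposition~\ref{prop!charts}, the open set $\widehat X_0\cap(v\ne0)$ is the subscheme of $\Spec\CC[x,y,z,1/v]$ defined by
\[ v\ell+uG=0,\qquad f=0,\qquad z^a=FG+v^ay. \]
Its intersection with $V(x)$ is the curve $z^a=y^{ka+1}$, $y\neq0$. This is a single $\CC^*$-orbit, because $a$ and $ka+1$ are coprime. So $V(x)\subset\sX$ is a single point $P$.

The hypersurface $y=1$ is a transversal slice to this orbit at $(x,y,z)=(0,1,1)$. Near that point, the third equation determines $z$ as an analytic function of $x$. Therefore the analytic germ of $X_0$ at $P$ is
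\[ V(v\ell+uG,\ f)\subset(\CC^4,0),\qquad\text{where } v=1+v_0(x). \]
Since $\deg u\ge e+1$, the terms of lowest order in these two equations are $\ell(x)$ and $D(x)$ respectively; see \eqref{eq!f}. If $e=1$ these are independent linear forms. If $e=2$ then $D$ restricts to a nondegenerate quadratic form on the hyperplane $\ell=0$.
\end{proof}

\begin{prop}\label{prop!flat}
$X_0$ is a surface with at worst Du Val singularities, and $\sX\to\Delta$ is flat with Gorenstein fibres.
\end{prop}

\begin{proof}
The first statement follows from Lemmas~\ref{lem!bertini} and~\ref{lem!vertex}, since $\widehat X_0$ is a $\CC^*$-bundle over $X_0$.

By Lemma~\ref{lem!deep}, near $t=0$ the scheme $\widehat\sX$ is cut out of the smooth 10-fold $W^\circ\times\Aa^4_x$ by the six equations which prescribe $\ell,D,G,u,v,F$. Adding the equation $t=0$ gives $\widehat X_0$, which has pure dimension $3$. So these seven equations form a regular sequence at each point of $\widehat X_0$, and $t$ is not a zero divisor on $\widehat\sX$. This proves flatness along $X_0$. Over $t\neq0$ the claims follow from \eqref{eq!Xt}.
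\end{proof}

\section{Proof of the main results}\label{sec!proof}

\subsection{Proof of Theorem \ref{thm!main}}

Part (1) is \eqref{eq!Xt}.

\paragraph{Part (2).}
By Proposition~\ref{prop!flat}, $\sX\to\Delta$ is flat and proper with normal fibres, so $\sX$ is normal. The general fibre is connected, so $X_0$ is connected by Zariski's connectedness theorem. Since $X_0$ is normal, it is irreducible.

The line bundles $\omega_{\sX/\Delta}$ and $H^{\otimes(d-4)}$ agree on $\sX\setminus X_0$ by adjunction. They therefore differ by a multiple of the prime divisor $X_0$, which is principal. Hence $K_{X_0}=(d-4)H$. This is ample because $d\ge5$, and $K_{X_0}^2=d(d-4)^2$ by flatness.

\paragraph{Part (3).}
The sections $x_0,\dots,x_3$ have the single common zero $P$, by Lemma~\ref{lem!vertex}. By \eqref{eq!1}, they map $X_0\setminus\{P\}$ into the surface $V(Q)\subset\PP^3$.

The form $Q=\ell^a-DG$ is irreducible. Indeed, irreducibility is an open condition, and it holds by Eisenstein's criterion when $\ell=x_0$ and $DG$ is a squarefree form in $x_1,x_2,x_3$.

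Take a general point $x$ of the affine cone over $V(Q)$, so that $\ell G\ne0$. By the case $g=G$ in the proof of Proposition~\ref{prop!charts}, the fibre of $\widehat X_0$ over $x$ is defined by \eqref{eq!2} and \eqref{eq!3}, that is, by
\[ y^k=-v_0-\frac{uG}{\ell},\qquad z^a=FG+\Big({-\frac{uG}{\ell}}\Big)^ay. \]
Both right hand sides are nonzero, because $v_0$ and $F$ are general. So the fibre consists of $ka$ reduced points, and $X_0\dashrightarrow V(Q)$ is dominant of degree $ka$. Since $Q$ is irreducible of degree $a\ge2$, the sections $x_i$ are linearly independent on $X_0$.

\paragraph{Part (4).}
Suppose that $X_0$ is isomorphic to a surface of degree $d'$ in $\PP^3$, with hyperplane bundle $H'$. Then $K_{X_0}=(d'-4)H'$ is ample, so $d'\ge5$. Comparing values of $K_{X_0}^2$ gives $d'=d$. Hence $H-H'$ is a torsion class.

Every surface in $\PP^3$ is simply connected by the Lefschetz theorem, so it has no nontrivial torsion line bundles. Therefore $H=H'$. But then $H$ is base point free with $h^0(X_0,H)=4$, which contradicts part (3). \qed

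\subsection{Proof of Corollary \ref{cor!primes}}

If $a^2\mid p-1$ with $a\ge2$, apply Theorem~\ref{thm!main} with $e=1$. If $a^2\mid p-2$ with $a\geq2$, then $a$ is odd, so $a\ge3$ and we may take $e=2$. In either case $\sX\to\Delta$ is a family of canonical models. The induced map to the moduli space sends $\Delta\setminus\{0\}$ into $U_p$ and sends $0$ outside $U_p$.

A prime $p\ge5$ to which neither case applies is congruent to $3$ modulo $4$, and is not congruent to $1$ or $2$ modulo any of $9$, $25$ and $49$. By the prime number theorem for arithmetic progressions, the primes satisfying these congruence conditions have relative density
\[ \frac46\cdot\frac{18}{20}\cdot\frac{40}{42}=\frac47 \]
among the primes congruent to $3$ modulo $4$. They therefore have density $\frac27$ among all primes. \qed

\subsection{Surfaces of degree 11}

\begin{eg}
Take $(a,k,e)=(3,1,2)$. Then $\ell$ and $G$ are linear, $D$ is a quadric, $u$ and $v_0$ are cubics, and $F$ has degree $11$. For $t\ne0$, the surface $X_t\subset\PP^3$ is
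\[ v^3D+3v^2u\ell^2+3vu^2\ell G+u^3G^2=t^3F,\qquad\text{where } v=t^{-3}(\ell^3-DG)+v_0. \]
The flat limit of these surfaces inside $\PP^3$ is $V\big(D(\ell^3-DG)^3\big)$, the union of a quadric and a triple cubic. Their limit in the moduli space is the irreducible surface $X_0$, which has $K_{X_0}=7H$ and $H^2=11$. It has a rational map of degree $3$ to the cubic surface $\ell^3=DG$, whose only point of indeterminacy is a node of $X_0$.
\end{eg}

\end{document}
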